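\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{qu}[equation]{Question}

\newcommand{\vf}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\mg}[1]{{#1}^{\times}}
\newcommand{\sq}[1]{{#1}^{\times 2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\la\!\la}
\newcommand{\rra}{\ra\!\ra}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\si}{\operatorname{\mathsf{si}}}
\newcommand{\PSim}{\mathbf{PSim}}
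\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\mc}{\mathcal}

\title{Similitudes of quadratic forms of splitting index at least $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The splitting index of an even-dimensional quadratic form is the greatest common divisor of the degrees of the finite field extensions that make it hyperbolic. We show, in characteristic different from $2$, that the group of proper projective similitudes of a form of splitting index at least $8$ is never $R$-trivial, and hence never stably rational. The bound is sharp. This extends Merkurjev's non-rationality theorem of 1996, which requires a nontrivial discriminant, to forms in every power of the fundamental ideal. The proof applies Steenrod operations to the divisor of a norm on a Pfister quadric. It also yields results on the common values of three Pfister forms and on annihilators of Galois cohomology classes.

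\medskip\noindent
{\sc Keywords:} Adjoint algebraic group, $R$-equivalence, stably rational, quadratic form, similarity factor, Pfister form, orthogonal involution, motivic cohomology, Steenrod operation, Rost motive

\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E57, 11E81, 14E08, 14F42, 20G15
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic different from $2$ and let $\vf$ be a quadratic form of even dimension over $K$. Its group of proper projective similitudes $\PSim^+(\vf)$ is an adjoint group of type $D$ when $\dim\vf\geq 4$. The group is called \emph{$R$-trivial} if $\PSim^+(\vf)(E)/R$ is trivial for every field extension $E/K$. Stably rational groups are $R$-trivial. Through Merkurjev's formula \cite[Theorem~1]{Mer96}, the problem of recognising the $R$-trivial groups takes the following shape.

\begin{qu}\label{Q:main}
For which forms $\vf$ is it true that, over every extension $E/K$, each similarity factor of $\vf_E$ is the product of a square and of norms from finite extensions of $E$ over which $\vf$ is hyperbolic?
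\end{qu}

Positive answers are known for special forms, such as the product of a Pfister form with a form of odd dimension; see \cite{Mer96} and \cite{AB25}. There are also results over special fields. Archita and Becher show in \cite[Cor.~6.4]{AB26} that $\PSim^+(\vf)(K)/R$ is trivial when $\vf\in\I^nK$ and $\I^{n+1}K(\sqrt{-1})=0$.

In the negative direction, the basic general result is \cite[Theorem~2]{Mer96}: the group is not $R$-trivial if $\vf$ has nontrivial discriminant and its even Clifford algebra has index at least $4$. Becher and Rasson \cite{BR26} recently obtained the required similarity factor in transcendence degree $2$. Both proofs rest on the discriminant extension. For trivial discriminant, Gille \cite{Gil97} found examples of dimension $8$, and Bhaskhar \cite{Bha14} found examples in every power of the fundamental ideal. These forms are constructed for the purpose, by means of valuations.

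We give a criterion that applies to a given form, whatever its discriminant and Clifford invariant. The \emph{splitting index} $\si(\vf)$ is the greatest common divisor of the degrees $[L:K]$ of the finite extensions $L/K$ such that $\vf_L$ is hyperbolic. It is a power of $2$.

\begin{thm}\label{main}
If $\si(\vf)\geq 8$, then $\PSim^+(\vf)(E)/R\neq\{1\}$ for some finitely generated field extension $E/K$. In particular, $\PSim^+(\vf)$ is not stably rational.
\end{thm}

There are rational groups with $\si(\vf)=4$ (Example~\ref{albert}), so the bound cannot be lowered. The theorem confines Question~\ref{Q:main} to forms which, after an extension of odd degree, are split by at most two successive quadratic extensions. We do not decide the question for those forms.

In Section 2, we pass to a rational function field $k$ over which $\lla c\rra\otimes\vf$ is Witt equivalent to a scalar multiple of an anisotropic Pfister form, for a suitable $c\in\mg{k}$. Then $c$ is a similarity factor of $\vf$ over the function field of an associated quadric $V$. The task is to show that it is not a product of a square and norms.

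In Sections 3 and 4, we attach to $c$ a zero-cycle on $V$ of degree $2$ modulo $4$. This uses Voevodsky's operations and the Rost motive, as in \cite{Voe03b} and \cite{OVV07}. That these operations produce the cycles of the Rost motive is known from work of Vishik and Yagita; see \cite{VY07}.

Section 5 contains the main step. If $c$ is a norm up to a square, then this norm has an even divisor. We show that the zero-cycle then comes from the components of the divisor, and that on each component it becomes, after doubling, a norm from splitting fields of $\vf$. The latter holds up to terms that do not affect the degree modulo $4$. For $\si(\vf)\geq 8$ the degree is therefore divisible by $4$. The use of degrees modulo $4$ is in the spirit of Rost's degree formula \cite{Mer03}.

In Section 6, we deduce Theorem~\ref{main}. In Section 7, we give applications to orthogonal involutions, which include Merkurjev's theorem, to Pfister forms and to Galois cohomology.

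\section{Quadratic forms and splitting degrees}

Our reference for quadratic forms is \cite{EKM08}. All forms are regular, and all fields have characteristic different from $2$. We write $\lla a_1,\dots,a_n\rra=\la 1,-a_1\ra\otimes\dots\otimes\la 1,-a_n\ra$, and $e_n:\I^nK\to H^n(K,\mu_2)$ for the surjection of \cite{OVV07} that sends this form to $(a_1)\cup\dots\cup(a_n)$. The function field of the projective quadric of a form $\psi$ over $K$ is denoted by $K(\psi)$.

Let $X$ be a projective $K$-scheme. Its \emph{index} $\ind X$ is the greatest common divisor of the degrees of its closed points. For an extension $E/K$, let $\N(X,E)$ be the subgroup of $\mg{E}$ generated by the groups $\N_{L/E}(\mg{L})$, where $L/E$ is finite and $X(L)\neq\emptyset$.

For a form $\vf$ of dimension $2m$, let $X_\vf$ be the scheme of its totally isotropic subspaces of dimension $m$. It is smooth, projective and equidimensional, and $X_\vf(L)\neq\emptyset$ if and only if $\vf_L$ is hyperbolic. Hence $\si(\vf)=\ind X_\vf$. We set $\Hyp(\vf_E)=\N(X_\vf,E)$ and $\G(\vf_E)=\{a\in\mg{E}\mid a\vf_E\simeq\vf_E\}$.

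\begin{thm}[Merkurjev]\label{Mer}
For every extension $E/K$ we have $\Hyp(\vf_E)\subseteq\G(\vf_E)$ and
$$\PSim^+(\vf)(E)/R\,\simeq\,\G(\vf_E)/\sq{E}\Hyp(\vf_E)\,.$$
\end{thm}
\begin{proof}
See \cite[Theorem 1]{Mer96}. The inclusion is Scharlau's norm principle.
\end{proof}

\begin{lem}\label{basic}
Let $X$ be a smooth projective $K$-scheme and $E/K$ a field extension.
\begin{enumerate}[$(a)$]
\item If $E/K$ is purely transcendental or purely inseparable, then $\ind X_E$ and $\ind X$ have the same $2$-adic value.
\item $\N(X,E)\subseteq\N(X,E')$ for every extension $E'/E$.
\item $\sq{E}\N(X,E)$ is generated by $\sq{E}$ and the norms from finite separable extensions $L/E$ with $X(L)\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ In the first case, specialise zero-cycles. In the second case, all finite subextensions have odd degree.

$(b)$ A norm from the algebra $L\otimes_EE'$ is a product of norms from its residue fields.

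$(c)$ Let $L/E$ be finite with $X(L)\neq\emptyset$, and let $L_0/E$ be its largest separable subextension. Then $\ind X_{L_0}$ is odd. By \cite[Theorem 9.2]{GLL13}, the index of a smooth scheme is already computed by its separable points. So $X(L_1)\neq\emptyset$ for a separable extension $L_1/L_0$ of odd degree. For $u\in\mg{L}$ and $v=\N_{L/L_0}(u)$ we have $\N_{L/E}(u)\in\sq{E}\N_{L_1/E}(v)$.
\end{proof}

The next construction follows \cite{Mer96} and \cite{BR26} in taking an irreducible polynomial as the future similarity factor.

\begin{prop}\label{reduction}
Let $n\geq 1$ and $\vf\in\I^nK\smallsetminus\I^{n+1}K$. There exist a finitely generated purely transcendental extension $k/K$, an $n$-fold Pfister form $\pi$ over $k$ and $c,\lambda\in\mg{k}$ such that $\lla c\rra\otimes\pi$ is anisotropic and $\lla c\rra\otimes\vf_k$ is Witt equivalent to $\lambda\lla c\rra\otimes\pi$.
\end{prop}
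\begin{proof}
Let $F_0$ be the leading field in the generic splitting tower of $\vf$. It arises from $K$ by successive function fields of smooth quadrics, so $F_0/K$ has a finite separating transcendence basis $y$. By \cite[Theorem 40.10]{EKM08}, the form $\vf$ has degree $n$ in the sense of Knebusch. Thus the anisotropic part of $\vf_{F_0}$ is $a_0\lla a_1,\dots,a_n\rra$ for some $a_0,\dots,a_n\in\mg{F}_0$.

Let $F=F_0(s_0,\dots,s_n)$ with variables $s_j$. Set $x_j=a_js_j^2$ and $K_0=K(y,x_0,\dots,x_n)$. Then $K_0/K$ is purely transcendental and $F/K_0$ is finite and separable. Over $K_0$, put $\lambda=x_0$ and $\pi=\lla x_1,\dots,x_n\rra$. Then $\pi_F$ is anisotropic and $(\vf\perp-\lambda\pi)_F$ is hyperbolic.

Write $F=K_0(\theta)$, let $c\in K_0[t]$ be the minimal polynomial of $\theta$, and set $k=K_0(t)$. Since $c=\N_{F(t)/k}(t-\theta)$, it is a similarity factor of $(\vf\perp-\lambda\pi)_k$. This gives the Witt equivalence. For the $c$-adic valuation on $k$, the two residue forms of $\lla c\rra\otimes\pi$ are similar to $\pi_F$. Hence $\lla c\rra\otimes\pi$ is anisotropic.
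\end{proof}

\section{Operations in motivic cohomology}

In Sections 3 to 5, the field $k$ is perfect. We work in the stable motivic homotopy category of $k$, localised at $2$. We write $H^{r,s}$ for motivic cohomology with coefficients in $\zz/2$, and $H^{r,s}_{\zz}$ for coefficients in $\zz_{(2)}$. For a smooth scheme $S$, we set $\CH^j(S)=H_\zz^{2j,j}(S)$ and $\Ch^j(S)=H^{2j,j}(S)$. These are the Chow groups localised at $2$ and taken modulo $2$, respectively. Both theories vanish on $S$ in bidegrees with $r>2s$. Moreover $H^{r,s}(k)=0$ unless $0\leq r\leq s$, and $H^{s,s}(k)=H^s(k,\mu_2)$.

Let $\tau$ be the nonzero element of $H^{0,1}(k)$, and let $\overline{H}$ be the theory represented by the cone of multiplication by $\tau$. There are exact sequences
$$\overline{H}^{r-1,s}\longrightarrow H^{r,s-1}\stackrel{\tau}{\longrightarrow}H^{r,s}\longrightarrow\overline{H}^{r,s}\,.$$

\begin{thm}[Voevodsky]\label{BL}
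Let $S$ be a smooth $k$-scheme. Then $\overline{H}^{r,s}(S)=0$ for $r<s$, and $\overline{H}^{s,s}(S)$ embeds in the sum of the groups $H^s(k(\eta),\mu_2)$ over the generic points $\eta$ of $S$.
\end{thm}
\begin{proof}
By the comparison of motivic and \'etale cohomology in \cite[\S\S6--7]{Voe03b}, we have $\overline{H}^{r,s}(S)=H^{r-s}_{\mathrm{Zar}}(S,\mc{H}^s)$, where $\mc{H}^s$ is the Zariski sheaf associated to $H^s_{\textup{\'et}}(-,\zz/2)$. Sections of $\mc{H}^s$ are determined at the generic points, by the Bloch--Ogus theorem.
\end{proof}

We use the following facts on the motivic Steenrod algebra $\mc{A}$. See \cite[\S\S9--14]{Voe03a}, and \cite{HKO17} for positive characteristic.
\begin{itemize}
\item The operation $P^i=\mathrm{Sq}^{2i}$ has bidegree $(2i,i)$. On Chow groups of smooth schemes and of Thom spaces, the $P^i$ satisfy the usual Cartan formula. For $y$ of bidegree $(2j,j)$ on such a space, $P^j(y)=y^2$ and $P^i(y)=0$ if $i>j$.
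\item The Milnor operations $Q_j$ have bidegree $(2^{j+1}-1,2^j-1)$. They commute and have square zero. The operation $Q_0$ is the reduction modulo $2$ of the Bockstein $\beta:H^{r,s}\to H_\zz^{r+1,s}$, and $2\beta=0$.
\item As a left $H^{*,*}(k)$-module, $\mc{A}$ is free on the Milnor basis elements $Q(S)P^R$. Here $S$ is a finite set of nonnegative integers, $Q(S)=\prod_{j\in S}Q_j$, and each $P^R$ has bidegree $(2m,m)$ for some $m\geq 0$, with $m=0$ only for the identity.
\end{itemize}

Until the end of Section 5, we fix $n\geq 2$ and set
$$b=2^{n-1}\qquad\mbox{and}\qquad Q=Q_0Q_1\cdots Q_{n-2}\,.$$
The operation $Q$ has bidegree $(2b-n-1,\,b-n)$.

\begin{lem}\label{steenrod}
The following hold in $\mc{A}$:
\begin{enumerate}[$(a)$]
\item $P^iQ\in Q_0\mc{A}$ for $0\leq i<b-1$.
\item $Q_0P^{b-1}Q=Q_0Q_1\cdots Q_{n-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $s$ the weight and $r-2s$ the defect of a bidegree $(r,s)$. For $0\leq i\leq b-1$, the operation $P^iQ$ has defect $n-1$ and weight $i+b-n$. This weight is at most $w=2b-n-1$, with equality only for $i=b-1$. Note that $w$ is the weight of $Q_1\cdots Q_{n-1}$.

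Let $h\cdot Q(S)P^R$ be a nonzero term in the expansion of $P^iQ$, with $h\in H^{*,*}(k)$ homogeneous. If $h$ had positive weight, its defect would be negative. Then $|S|\geq n$, so $Q(S)$ would have weight at least $w$, and the term would have weight greater than $w$. Hence $h=1$ and $|S|=n-1$. If $0\notin S$, comparing weights forces $i=b-1$, $S=\{1,\dots,n-1\}$ and $P^R=1$. This proves $(a)$. It also shows that $Q_0P^{b-1}Q$ equals either $Q_0\cdots Q_{n-1}$ or $0$.

To exclude the second case, we may assume $k$ algebraically closed, so that the $Q_j$ are derivations. The cohomology of $(B\mu_2)^n$ is $\ff_2[\tau,u_l,v_l]/(u_l^2-\tau v_l)$, where $1\leq l\leq n$, with $u_l\in H^{1,1}$ and $v_l\in H^{2,1}$; see \cite[\S6]{Voe03a}. We have $Q_j(u_l)=v_l^{2^j}$, $Q_j(v_l)=0$, and $P^i(u_l)=0$ for $i>0$. Therefore
$$Q(u_1\cdots u_n)=\sum_{l=1}^n u_l\Delta_l\,,\qquad \Delta_l=\det\big(v_m^{2^j}\big)_{m\neq l,\ 0\leq j\leq n-2}\,.$$
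Each $\Delta_l$ has bidegree $(2b-2,b-1)$ and is killed by the odd Steenrod squares. The Cartan formula gives $P^{b-1}(u_l\Delta_l)=u_l\Delta_l^2$. Thus
$$Q_0P^{b-1}Q(u_1\cdots u_n)=\sum_{l=1}^n v_l\Delta_l^2=\det\big(v_m^{2^j}\big)_{1\leq m\leq n,\ 0\leq j\leq n-1}\neq 0\,.\qedhere$$
\end{proof}

\section{A zero-cycle on a Pfister quadric}

If $V$ is a smooth projective variety of even index, the degree of zero-cycles induces a homomorphism
$$\deg:\Ch_0(V)\to 2\zz/4\zz\,.$$
By Springer's theorem, this applies to anisotropic quadrics and to all smooth projective varieties that map to one.

\begin{prop}\label{rost}
Let $\pi$ be an $n$-fold Pfister form over $k$ and let $c\in\mg{k}$ be such that $\lla c\rra\otimes\pi$ is anisotropic. Let $V_0$ be the projective quadric of $\pi\perp\la-c\ra$, which has dimension $2b-1$. There exists $x_0\in H^{n+1,n}(V_0)$ such that
$$\tau x_0=e_n(\pi)\cup(c)\qquad\mbox{and}\qquad\deg\big(P^{b-1}Qx_0\big)\equiv 2\bmod 4\,.$$
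\end{prop}
\begin{proof}
Put $e=2b-1$ and $\rho=e_n(\pi)\cup(c)$. This is a nonzero symbol. Let $\mc{X}$ be the \v{C}ech simplicial scheme of $V_0$, and let $\widetilde{\mc{X}}$ be the cone of $\mc{X}_+\to S^0$. We need three facts from \cite{Voe03b}; see also \cite[\S2]{OVV07}.
\begin{enumerate}[$(i)$]
\item $H^{r,s}(\widetilde{\mc{X}})=0$ for $r\leq s+1$, by \cite[\S\S6--7]{Voe03b}.
\item For $0\leq j\leq n$, the kernel of $Q_j$ on $H^{*,*}(\widetilde{\mc{X}})$ equals its image, by \cite[\S3]{Voe03b}.
\item The motive of $V_0$ has a direct summand $R$, the Rost motive, for which the natural map $R\to M(\mc{X})$ lies in an exact triangle
$$M(\mc{X})(e)[2e]\to R\to M(\mc{X})\to M(\mc{X})(e)[2e+1]\,,$$
by \cite[Theorems 4.3 and 4.4]{Voe03b}.
\end{enumerate}

The symbol $\rho$ vanishes over $k(V_0)$. By Theorem~\ref{BL}, its image in $\overline{H}^{n+1,n+1}(\mc{X})\subseteq\overline{H}^{n+1,n+1}(V_0)$ is zero. So $\rho=\tau\delta$ on $\mc{X}$ for some $\delta\in H^{n+1,n}(\mc{X})$, and $\delta\neq 0$ by $(i)$. As $H^{n+1,n}(k)=0$, the boundary $\widetilde\delta\in H^{n+2,n}(\widetilde{\mc{X}})$ of $\delta$ is nonzero.

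Let $0\leq j\leq n-1$. If $Q_j$ kills $Q_{j-1}\cdots Q_0\widetilde\delta$, then by $(ii)$ the latter class lies in $Q_jH^{n+1-j,n-j}(\widetilde{\mc{X}})$, which is zero by $(i)$. By induction, $Q_{n-1}\cdots Q_0\widetilde\delta\neq 0$. Lemma~\ref{steenrod}~$(b)$ now shows that $P^{b-1}Q\delta\in H^{2e,e}(\mc{X})$ is nonzero.

By $(iii)$, the kernel of $H^{2e,e}(\mc{X})\to H^{2e,e}(R)$ is a quotient of $H^{-1,0}(\mc{X})=0$. Let $x_0$ be the restriction of $\delta$ to $V_0$. Then $P^{b-1}Qx_0\neq 0$ in $\Ch_0(V_0)$. Finally, the degree identifies the integral Chow group of zero-cycles of $V_0$ with $2\zz$, by \cite[\S71]{EKM08}.
\end{proof}

\section{Norms with even divisor}

In this section, $X$ is a smooth projective $k$-scheme of pure dimension $d$, and $\alpha\in H^n(k,\mu_2)$ is a class that vanishes at the generic points of $X$.

For a smooth projective variety $D$, let $\mathrm{pr}:D\times X\to D$ be the projection and set
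$$J(D)=\{y\in\CH^*(D)\mid 2y\in\mathrm{pr}_*\CH^*(D\times X)\}\,.$$
By the projection formula, this is an ideal of $\CH^*(D)$. It contains $\mathrm{pr}_*\CH^*(D\times X)$. We denote by $\overline{J}(D)$ its image in $\Ch^*(D)$. If $8$ divides $\ind X$, then every zero-cycle in $J(D)$ has degree divisible by $4$.

We record norms from $X$ by maps to the spectrum
$$M=X_+\wedge\MGL\,,$$
where $\MGL$ is the algebraic cobordism spectrum. Write $M^{r,s}$ for the theory it represents. Let $\vartheta\in H^{0,0}(M)$ be the pullback of the Thom class of $\MGL$. By duality for smooth projective schemes (see \cite{Rio05} and \cite{Deg08}), we have
$$M^{r,s}(S)=\MGL^{r+2d,s+d}(S\times X)$$
for smooth $S$, and the map $M\to\MGL$ induces the pushforward along $S\times X\to S$. The same holds with motivic cohomology in place of $\MGL$. All these theories have Thom isomorphisms.

\begin{lem}\label{M}
\begin{enumerate}[$(a)$]
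\item $H^{r,s}(M)=0$ and $H_\zz^{r,s}(M)=0$ for $r>2s$.
\item The class $\alpha\vartheta\in H^{n,n}(M)$ is a multiple of $\tau$.
\item Let $T$ be the Thom space of a line bundle on a smooth projective variety $D$, and let $w:T\to\Sigma^{2,1}M$ be a map. Then the image of
$$w^*:H_\zz^{2j,j}(M)\to H_\zz^{2j+2,j+1}(T)=\CH^j(D)$$
lies in $\mathrm{pr}_*\CH^*(D\times X)$. The same holds modulo $2$.
\item Let $V$ be a smooth variety, $D_1,\dots,D_m$ closed subsets, and $U$ the complement of their union. Then the natural map
$$\bigoplus_{l=1}^m M^{2,1}\big(V/(V\smallsetminus D_l)\big)\to M^{2,1}(V/U)$$
is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ By the Thom isomorphism, the cohomology of $M$ is the ring of homogeneous power series in the universal Chern classes over the cohomology of $X$; see \cite{PPR08}.

$(b)$ By Theorem~\ref{BL}, the image of $\alpha$ in $\overline{H}^{n,n}(X)$ is zero. So $\alpha$ is already a multiple of $\tau$ on $X$.

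$(c)$ Let $\gamma:M\to\Sigma^{2j,j}H_\zz$ be a class. Using the diagonal of $X$, we can factor $\gamma$ as
$$M\longrightarrow X_+\wedge M\xrightarrow{\,1\wedge\gamma\,}X_+\wedge\Sigma^{2j,j}H_\zz\longrightarrow\Sigma^{2j,j}H_\zz\,.$$
On maps out of $\Sigma^{-2,-1}T$, the last arrow induces $\mathrm{pr}_*:\CH^{j+d}(D\times X)\to\CH^j(D)$. The argument modulo $2$ is identical.

$(d)$ The $2$-local groups $\MGL^{r,s}$ of a smooth scheme vanish for $r>2s$. This follows from the spectral sequence of Hopkins, Morel and Hoyois; see \cite[\S8]{Hoy15}. Hence the same is true for $M^{r,s}$. Any closed subset $C\subseteq V$ has a stratification by smooth subschemes. By homotopy purity and the Thom isomorphism, we get $M^{3,1}(V/(V\smallsetminus C))=0$. Now use induction on $m$ and the Mayer--Vietoris sequence with supports, taking $C=(D_1\cup\dots\cup D_{m-1})\cap D_m$.
\end{proof}

\begin{thm}\label{degree}
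Assume that $8$ divides $\ind X$. Let $V$ be a smooth projective variety of dimension $2b-1$ and of even index. Let $D_1,\dots,D_m$ be distinct smooth prime divisors on $V$, and let $U$ be the complement of their union. Let $c\in\mg{k}$. Suppose that there are a finite \'etale morphism $f:Y\to U$, a morphism $g:Y\to X$ and units $u$ on $Y$ and $\kappa$ on $U$ such that
$$c=\kappa^2\,\N_{Y/U}(u)\,.$$
Then every $x\in H^{n+1,n}(V)$ with $\tau x=\alpha\cup(c)$ satisfies
$$\deg\big(P^{b-1}Qx\big)\equiv 0\bmod 4\,.$$
\end{thm}

\begin{proof}
\emph{Step 1: a spectrum attached to the norm.}
The unit $u$ defines a class in $\MGL^{1,1}(Y)$. Its pushforward along the finite morphism $(f,g):Y\to U\times X$ is an element of $M^{1,1}(U)$, that is, a map $a:U_+\to\Sigma^{1,1}M$. The Thom class commutes with pushforwards, so
\begin{equation}\label{a}
a^*\vartheta=f_*(u)=(\N_{Y/U}(u))=(c)\qquad\mbox{in }H^{1,1}(U)\,.
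\end{equation}

Set $\Theta=\bigoplus_lV/(V\smallsetminus D_l)$. By homotopy purity, this is the sum of the Thom spaces of the normal bundles of the $D_l$. By Lemma~\ref{M}~$(d)$, the composite $V/U\to\Sigma^{1,0}U_+\to\Sigma^{2,1}M$ factors through a map $w:\Theta\to\Sigma^{2,1}M$. Let $\mc{N}$ be the fibre of $w$. We obtain a morphism of exact triangles
$$\begin{array}{ccccccc}
U_+&\longrightarrow&V_+&\longrightarrow&V/U&\longrightarrow&\Sigma^{1,0}U_+\\[2pt]
\big\downarrow{\scriptstyle a}&&\big\downarrow{\scriptstyle\tilde a}&&\big\downarrow&&\big\downarrow\\[2pt]
\Sigma^{1,1}M&\stackrel{\iota}{\longrightarrow}&\mc{N}&\stackrel{\nu}{\longrightarrow}&\Theta&\stackrel{w}{\longrightarrow}&\Sigma^{2,1}M\,.
\end{array}$$
We have $H^{2j,j}(\Theta)=\bigoplus_l\Ch^{j-1}(D_l)$, and $\tilde a^*\nu^*$ is the sum of the pushforward maps $\Ch^{j-1}(D_l)\to\Ch^j(V)$.

\smallskip
\emph{Step 2: the class $x$ comes from $\mc{N}$.}
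The groups $H^{2,1}(\Theta)$ and $H^{2,1}(V/U)$ are both the $\ff_2$-vector space with basis $D_1,\dots,D_m$. Under this identification, $w^*\vartheta$ is the boundary of $a^*\vartheta$, which is zero by \eqref{a}. So there is $\varepsilon\in H^{1,1}(\mc{N})$ with $\iota^*\varepsilon=\vartheta$. Since $H^{1,1}(V)\to H^{1,1}(U)$ is injective, we have $\tilde a^*\varepsilon=(c)$.

By Theorem~\ref{BL}, we have $\overline{H}^{n+1,n+1}(\Theta)=\bigoplus_l\overline{H}^{n-1,n}(D_l)=0$. Hence $\iota^*$ is injective on $\overline{H}^{n+1,n+1}(\mc{N})$. By Lemma~\ref{M}~$(b)$, the image of $\alpha\varepsilon$ in this group is zero. Thus
$$\alpha\varepsilon=\tau\psi\qquad\mbox{for some }\psi\in H^{n+1,n}(\mc{N})\,.$$
It follows that $\tau\,\tilde a^*\psi=\alpha\cup(c)=\tau x$. As $\overline{H}^{n,n+1}(V)=0$, we conclude that $\tilde a^*\psi=x$.

\smallskip
\emph{Step 3: Bocksteins on $\mc{N}$.}
By Lemma~\ref{M}~$(a)$, we have $H_\zz^{2j,j}(\Sigma^{1,1}M)=H_\zz^{2j-1,j-1}(M)=0$. So there is an exact sequence
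\begin{equation}\label{seq}
H_\zz^{2j-2,j-1}(M)\stackrel{w^*}{\longrightarrow}H_\zz^{2j,j}(\Theta)\stackrel{\nu^*}{\longrightarrow}H_\zz^{2j,j}(\mc{N})\longrightarrow 0\,,
\end{equation}
and likewise modulo $2$. We claim:
\begin{equation}\label{claim}
\mbox{if $z\in H^{2j,j}(\Theta)$ and $\nu^*z$ is in the image of $Q_0$, then }z\in\bigoplus_l\overline{J}(D_l)\,.
\end{equation}
Indeed, $\nu^*z$ is then the reduction of a class in $H_\zz^{2j,j}(\mc{N})$ that is killed by $2$. By \eqref{seq}, this class is $\nu^*z'$ for some $z'\in H_\zz^{2j,j}(\Theta)$, and $2z'$ is in the image of $w^*$. By Lemma~\ref{M}~$(c)$, we have $z'\in\bigoplus_lJ(D_l)$. The difference between $z$ and the reduction of $z'$ is killed by $\nu^*$. So it lies in the image of $w^*$, and therefore in $\bigoplus_l\overline{J}(D_l)$, by the same lemma. This proves the claim.

\smallskip
\emph{Step 4: operations on the divisors.}
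The class $Q\psi$ has bidegree $(2b,b)$. By \eqref{seq} modulo $2$, we can write $Q\psi=\nu^*y$, where $y\in H^{2b,b}(\Theta)$ has components $y_l\in\Ch^{b-1}(D_l)$. Let $\xi_l\in\Ch^1(D_l)$ be the first Chern class of the normal bundle of $D_l$. By the Cartan formula, the component of $P^iy$ at $D_l$ is
\begin{equation}\label{cartan}
P^i(y_l)+\xi_l\,P^{i-1}(y_l)\,,
\end{equation}
where $P^{-1}=0$.

Let $0\leq i<b-1$. By Lemma~\ref{steenrod}~$(a)$, the class $\nu^*P^iy=P^iQ\psi$ is in the image of $Q_0$. By \eqref{claim}, the element \eqref{cartan} lies in the ideal $\overline{J}(D_l)$. Induction on $i$ yields
$$P^i(y_l)\in\overline{J}(D_l)\qquad\mbox{for }0\leq i<b-1\,.$$
Since $b\geq 2$, this includes $y_l\in\overline{J}(D_l)$.

For $i=b-1$, Lemma~\ref{steenrod}~$(a)$ no longer applies. However, $y_l$ has codimension exactly $b-1$ on $D_l$, so that
$$P^{b-1}(y_l)=y_l^2\in\overline{J}(D_l)\,.$$
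Hence \eqref{cartan} lies in $\overline{J}(D_l)$ for $i=b-1$ as well. As $\dim D_l=2b-2$, it is the class of a zero-cycle whose degree is divisible by $4$. Finally,
$$P^{b-1}Qx=\tilde a^*P^{b-1}Q\psi=\tilde a^*\nu^*P^{b-1}y$$
is the sum of the pushforwards of these zero-cycles to $V$.
\end{proof}

\section{Similarity factors that are not norms}

We return to an arbitrary field $k$ of characteristic different from $2$, and we allow $n=1$.

\begin{thm}\label{core}
Let $n\geq 1$. Let $\pi$ be an $n$-fold Pfister form over $k$ and let $c\in\mg{k}$ be such that $\lla c\rra\otimes\pi$ is anisotropic. Set $E=k(\pi\perp\la-c\ra)$. Let $X$ be a smooth projective equidimensional $k$-scheme whose index is divisible by $8$. Assume that some $\alpha\in H^n(k,\mu_2)$ vanishes at the generic points of $X$ and satisfies $\alpha\cup(c)=e_n(\pi)\cup(c)$. Then
$$c\notin\sq{E}\N(X,E)\,.$$
\end{thm}
\begin{proof}
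Let $V_0$ be the quadric of $\pi\perp\la-c\ra$, and suppose that $c\in\sq{E}\N(X,E)$. By Lemma~\ref{basic} and Springer's theorem, we may assume that $k$ is perfect and that
$$c=\kappa^2\prod_i\N_{L_i/E}(u_i)\,,$$
where $\kappa\in\mg{E}$, each $L_i/E$ is finite and separable, $X(L_i)\neq\emptyset$ and $u_i\in\mg{L}_i$.

Assume first that $n\geq 2$. Over a dense open subset $U_0\subseteq V_0$, these data spread out to a finite \'etale cover $Y_0\to U_0$, a morphism $Y_0\to X$ and units $u$ on $Y_0$ and $\kappa$ on $U_0$ with $c=\kappa^2\N_{Y_0/U_0}(u)$. By Gabber's theorem \cite[Theorem 2.1]{IT14}, there are a smooth projective variety $V$ and a generically finite morphism $h:V\to V_0$ of odd degree such that the complement of $U=h^{-1}(U_0)$ is a divisor with strict normal crossings. In characteristic $0$, one may take $h$ birational.

Pull the cover and the units back to $U$. Let $x_0$ be as in Proposition~\ref{rost} and set $x=h^*x_0$. Then $\tau x=\alpha\cup(c)$ and
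$$\deg\big(P^{b-1}Qx\big)=\deg(h)\cdot\deg\big(P^{b-1}Qx_0\big)\equiv 2\bmod 4\,.$$
This contradicts Theorem~\ref{degree}.

For $n=1$, we use Merkurjev's argument \cite[\S2]{Mer96}, in the form given in \cite[\S3]{BR26}. Write $\alpha=(d)$ and $k'=k(\sqrt{d})$. Then $V_0$ is the conic of the quaternion algebra $(d,c)_k$, with affine equation $y_1^2-dy_2^2=c$. Let $E'=E(\sqrt d)$ and $s=y_1+y_2\sqrt{d}$. The function $s$ has one simple zero and one simple pole on $(V_0)_{k'}$. They are the two points above the point at infinity $p_\infty\in V_0$, which has degree $2$.

As $X$ is smooth, $d$ is the square of a regular function on $X$. So we may view each $L_i$ as an extension of $E'$. Set $f=\prod_i\N_{L_i/E'}(u_i)$. Then $\N_{E'/E}(\kappa f/s)=1$, and Hilbert's Theorem 90 gives $f\in s\,e\,E'^{\times 2}$ for some $e\in\mg{E}$. Modulo $2$, the divisor of $f$ is therefore the pullback of $p_\infty+\mathrm{div}(e)$. The latter divisor has degree $2$, and all closed points of $V_0$ have even degree. So it has an odd coefficient at some point of degree $2$ modulo $4$.

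Let $p'$ be a point of $(V_0)_{k'}$ above this point. Then $8$ does not divide $[k(p'):k]$, and $f$ has odd value at $p'$. Hence some $L_i$ has a place over $p'$ of odd residue degree. Since $X$ is projective, it has a point over the residue field of this place. This contradicts the hypothesis on $\ind X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The form $\vf$ is not hyperbolic. By the Arason--Pfister Hauptsatz, we have $\vf\in\I^nK\smallsetminus\I^{n+1}K$ for some $n\geq 1$. Choose $k$, $\pi$ and $c$ as in Proposition~\ref{reduction}, and set $E=k(\pi\perp\la-c\ra)$. The form $\lla c\rra\otimes\pi$ is hyperbolic over $E$, and so is $\lla c\rra\otimes\vf$. Hence $c\in\G(\vf_E)$.

Let $X=(X_\vf)_k$ and $\alpha=e_n(\vf_k)$. By Lemma~\ref{basic}~$(a)$, the index of $X$ is divisible by $8$. The class $\alpha$ vanishes at the generic points of $X$, because $\vf$ is hyperbolic there. Applying $e_{n+1}$ to the Witt equivalence of Proposition~\ref{reduction} gives $\alpha\cup(c)=e_n(\pi)\cup(c)$. By Theorem~\ref{core}, we have $c\notin\sq{E}\Hyp(\vf_E)$. We conclude by Theorem~\ref{Mer}.
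\end{proof}

\begin{cor}
Assume that $\PSim^+(\vf)$ is $R$-trivial. Then there are fields $K\subseteq K_0\subseteq K_1\subseteq K_2$ such that $[K_0:K]$ is odd, $[K_1:K_0]\leq 2$, $[K_2:K_1]\leq 2$ and $\vf_{K_2}$ is hyperbolic.
\end{cor}
\begin{proof}
By Theorem~\ref{main}, $\vf_L$ is hyperbolic for a finite extension $L/K$ of degree not divisible by $8$. By Springer's theorem, we may take $L/K$ separable. Let $\Gamma$ be the Galois group of its normal closure and $\Gamma'$ the subgroup fixing $L$. Choose $2$-Sylow subgroups $S'\subseteq S$ of $\Gamma'$ and $\Gamma$. Then $[S:S']\leq 4$. Take the fixed fields of $S$, of a suitable intermediate subgroup, and of $S'$.
\end{proof}

\begin{ex}\label{albert}
Let $\vf$ be the Albert form of a biquaternion division algebra $B$. An extension makes $\vf$ hyperbolic exactly when it splits $B$, so $\si(\vf)=4$. By \cite[\S15.D]{KMRT98}, we have $\PSim^+(\vf)\simeq\mathbf{PGL}_1(B)$, which is rational. Hence the number $8$ in Theorem~\ref{main} is optimal.
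\end{ex}

\begin{ex}
Let $n\geq 1$ and $K=\cc(\!(t_1)\!)\dots(\!(t_{3n+3})\!)$. Divide the variables into three sets of sizes $n$, $n+1$ and $n+2$, and let $\pi_1,\pi_2,\pi_3$ be the Pfister forms with these slots. Consider $\vf=\pi_1\perp\pi_2\perp\pi_3\in\I^nK$. Let $L/K$ be finite with $\vf_L$ hyperbolic. By the Hauptsatz, each $\pi_i$ is hyperbolic over $L$. As $L$ is henselian with residue field $\cc$, some nonempty product of distinct slots of $\pi_i$ is then a square in $L$. So $L$ contains a triquadratic extension of $K$, and Theorem~\ref{main} applies to $\vf$.
\end{ex}

\section{Involutions, Pfister forms and cohomology classes}

For algebras with involution we use the terminology of \cite{KMRT98}. Part $(a)$ of the next statement is \cite[Theorem 2]{Mer96}.

\begin{cor}\label{involution}
Let $(A,\s)$ be a central simple $K$-algebra of even degree with orthogonal involution. Let $K_A$ be the function field of the Severi--Brauer variety of $A$, and let $\vf$ be a form over $K_A$ to which $\s_{K_A}$ is adjoint. If $\si(\vf)\geq 8$, then $\PSim^+(A,\s)$ is not $R$-trivial. This applies in each of the following cases:
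\begin{enumerate}[$(a)$]
\item The discriminant of $\s$ is nontrivial and the Clifford algebra of $(A,\s)$ has index at least $4$.
\item The discriminant of $\s$ is trivial and both components of the Clifford algebra have index at least $8$.
\end{enumerate}
\end{cor}
\begin{proof}
The first assertion is Theorem~\ref{main} over $K_A$. Let $C$ be the Clifford algebra in case $(a)$ and one of its components in case $(b)$, and let $Z$ be the centre of $C$. By \cite[\S9]{KMRT98}, the algebra $C\otimes_KA$ is Brauer equivalent to the conjugate of $C$ in case $(a)$ and to the other component in case $(b)$. By the index reduction formula \cite{SvdB92}, the index of $C\otimes_KK_A$ is the smaller of $\ind C$ and $\ind(C\otimes_KA)$. A field over which $\vf$ is hyperbolic contains a copy of $Z$ and splits $C$. Hence $\si(\vf)\geq[Z:K]\cdot\ind(C\otimes_KK_A)\geq 8$.
\end{proof}

When the three forms below are $1$-fold, the next statement is \cite[Theorem~II]{BR26} on norm groups of triquadratic extensions. We use the same polynomial.

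\begin{cor}
Let $\pi_1,\pi_2,\pi_3$ be Pfister forms of dimension at least $2$ over $K$. Assume that every finite extension over which all three are hyperbolic has degree divisible by $8$. Let $a$ be a slot of $\pi_2$ and $a'$ a slot of $\pi_3$. Set
$$c=t^4-2(a+a')t^2+(a-a')^2\qquad\mbox{and}\qquad E=K(t)(\pi_1\perp\la-c\ra)\,.$$
Then each of the three forms represents $c$ over $E$, but $c$ is not the product of a square and of norms from finite extensions of $E$ over which all three are hyperbolic.
\end{cor}
\begin{proof}
The field $F=K(\sqrt{a},\sqrt{a'})$ splits $\pi_2$ and $\pi_3$. The hypothesis forces $[F:K]=4$ and $(\pi_1)_F$ to be anisotropic. The polynomial $c$ is the minimal polynomial of $\sqrt a+\sqrt{a'}$. So it is a norm from $F(t)$, and hence a value of $\pi_2$ and $\pi_3$ over $K(t)$. As in Proposition~\ref{reduction}, the form $\lla c\rra\otimes\pi_1$ is anisotropic over $K(t)$. Apply Theorem~\ref{core} with $\alpha=e_n(\pi_1)$, where $\dim\pi_1=2^n$, and with $X$ the product of the three quadrics.
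\end{proof}

If $\alpha\in H^n(E,\mu_2)$ is a nonzero symbol, then every $c\in\mg{E}$ with $\alpha\cup(c)=0$ is a product of norms from splitting fields of $\alpha$; see \cite[\S2]{OVV07}. Merkurjev \cite{Mer95} showed that this can fail for Brauer classes, even modulo squares. The failure is universal once the splitting degrees are divisible by $8$.

\begin{cor}
Let $n\geq 1$ and let $\alpha\in H^n(K,\mu_2)$ be a class all of whose finite splitting fields have degree divisible by $8$. Then there are a finitely generated extension $E/K$ and $c\in\mg{E}$ such that $\alpha\cup(c)=0$, while $c$ is not the product of a square and of norms from finite extensions of $E$ that split $\alpha$.
\end{cor}
\begin{proof}
Choose $\vf\in\I^nK$ with $e_n(\vf)=\alpha$. Take $k$, $\pi$ and $c$ from Proposition~\ref{reduction}, and let $E=k(\pi\perp\la-c\ra)$. Then $\alpha\cup(c)=e_n(\pi)\cup(c)$ vanishes over $E$. For the second assertion, we may replace $k$ by its perfect closure.

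Suppose that $c$ is the product of a square and of norms from finitely many fields $L_i$ that split $\alpha$. Replacing the $L_i$ by extensions of odd degree preserves this property. By Gabber's theorem, we may therefore assume that $L_i=k(X_i)$ with $X_i$ smooth and projective. Let $X$ be the disjoint union of the $X_i$. The class $\alpha$ vanishes at the generic points of $X$, and by specialisation at all closed points. So $8$ divides $\ind X$, and Theorem~\ref{core} gives a contradiction.
\end{proof}

Theorem~\ref{main} gives a necessary condition for $R$-triviality, and we make no claim that it is sufficient. The passage to $K_A$ in Corollary~\ref{involution} may also lower the splitting degrees, and symplectic and unitary involutions are not covered. This leaves the following question.

\begin{qu}
Let $(A,\s)$ be a central simple algebra of even degree with an involution of any type. Assume that every finite extension over which $\s$ is hyperbolic has degree divisible by $8$. Does it follow that $\PSim^+(A,\s)$ is not $R$-trivial?
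\end{qu}

\end{document}
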